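# Finite Regret via Alternation Holds Exactly in UMD Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** When agents take turns, Euclidean gradient descent with a fixed step-size has finite regret against every opponent. We determine the geometries in which some algorithm has this property. They are exactly the Banach spaces with unconditional martingale differences (UMD), and the best constant in the regret bound is exactly the UMD constant. The same condition decides whether an agent confined to a convex body can have finite regret against each interior strategy. On the unit ball of $L_p$, for every $1<p<\infty$, we obtain regret against the whole ball that is independent of both the horizon and the dimension. Finally, we show that our fixed step-size algorithm has bounded orbits in zero-sum games between UMD spaces.

| Strategy set | Earlier work on alternating regret | This paper |
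|---|---|---|
| Whole space | finite in Euclidean space | finite iff UMD, with the sharp constant |
| Convex body | $O(d\log T)$ in dimension $d$ | finite at each interior point iff UMD |
| Euclidean ball | $O(\log T)$ | $O(1)$ |
| Unit ball of $\ell_p^d$, $1<p<\infty$ | $O(d\log T)$ | $O_p(1)$ |

## 1 Introduction

Continuous-time learning dynamics have bounded regret in arbitrary games (Mertikopoulos et al., 2018). Discrete-time dynamics with simultaneous moves cannot match this, since an opponent who flips coins forces regret $\Omega(\sqrt T)$. Bailey, Gidel and Piliouras (2020) found that the obstacle disappears when the agents take turns. Unconstrained gradient descent then has finite regret against any opponent, and its orbits in zero-sum games are bounded. Their proof expands a Euclidean square, and they pointed to other geometries as a possible use of their technique.

Progress since then has come one geometry at a time. Cevher et al. (2023) obtained regret $O(\log T)$ on the Euclidean ball and $\tilde O(T^{1/3})$ on the simplex. Hait et al. (2025) extended the latter rate to convex losses. Recently, Tao and Zheng (2026) and Zhang (2026) proved that the optimal regret on the simplex is $\Theta(\log d)$. They also proved that the worst case for convex losses in dimension $d$ is $\Theta(d\log(1+T/d))$.

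For simultaneous play there is a general theory. The optimal regret is governed by the martingale type of the norm, and mirror descent with a suitably convex regularizer nearly attains it (Srebro et al., 2011). What plays this role when agents alternate? Is a strongly convex regularizer enough for finite regret? Is it needed?

It is neither. The deciding property is UMD, the condition that also decides whether the Hilbert transform is bounded on vector-valued functions.

### Our Contributions

We show that the regret guarantee of Bailey et al. extends to a Banach space if and only if the space is UMD, and that the optimal constant is the UMD constant (Theorem 4). The algorithm has a fixed step-size and stores two vectors. In Euclidean space it is gradient descent, and in $\ell_p$ we give a closed-form version (Corollary 5).

We then turn to bounded strategies. For an agent who may leave the unit ball, we determine the optimal joint bound on her regret and her strategies, up to absolute constants, for every norm on $\mathbb R^d$ and every horizon (Theorem 8). An agent who must stay in a convex body can have finite regret against each interior point if and only if the space is UMD (Theorem 9). Boundary points cannot be included in general, but they can on the unit ball of $L_p$ (Theorem 11). These three results prove that a learner exists and do not give an efficient one.

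Finally, we extend the bounded orbits theorem of Bailey et al. to zero-sum games between UMD spaces (Theorem 12).

## 2 Preliminaries

Let $X\ne\{0\}$ be a real Banach space with dual $X^*$. The reader may take $X=\mathbb R^d$ with any norm and read the results as statements about dimension-free constants.

### 2.1 Alternating Play and Regret

In round $t=0,1,\dots$, the opponent moves and presents a payoff vector $g^t\in X^*$. The agent receives $\langle x^t,g^t\rangle$ from her current strategy $x^t\in X$. She then moves to $x^{t+1}$ and receives $\langle x^{t+1},g^t\rangle$. A *learner* specifies $x^0$, and $x^{t+1}$ as a function of $g^0,\dots,g^t$.

Write $y^t=\sum_{0\le s<t}g^s$ and $g^{-1}=0$. Her utility and her regret against $u\in X$ are
$$W_T=\sum_{t=0}^T\langle x^t+x^{t+1},g^t\rangle,\qquad R_T(u)=2\langle u,y^{T+1}\rangle-W_T,$$
with $W_{-1}=0$. In Euclidean space, Bailey et al. show that the update $x^{t+1}=x^t+\eta g^t$ gives
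$$R_T(u)=\frac{\|u-x^0\|^2-\|u-x^{T+1}\|^2}{\eta}.\tag{AltGD}$$
The negative term matters. It is what bounds the orbits, and without it an unconstrained agent could cancel any regret by one enormous move.

### 2.2 UMD Spaces

All probability spaces are finite. A martingale difference sequence $D_0,\dots,D_T$ is adapted to a filtration $(\mathcal F_t)$, with $\mathcal F_{-1}$ trivial and $\mathbb E[D_t\mid\mathcal F_{t-1}]=0$. Its partial sums are denoted $M_t$. The *UMD constant* $\beta(X)$ is the least $\beta\le\infty$ such that
$$\mathbb E\Big\|\sum_t\varepsilon_tD_t\Big\|^2\le\beta^2\,\mathbb E\Big\|\sum_tD_t\Big\|^2\tag{UMD}$$
for all such $X$-valued sequences and all deterministic signs $\varepsilon_t=\pm1$. The space is *UMD* if $\beta(X)<\infty$. By inserting zero differences, it suffices to consider $\varepsilon_t=(-1)^t$.

Hilbert spaces have $\beta=1$. The spaces $L_p$ and the Schatten classes are UMD for $1<p<\infty$, while $\beta(\ell_1^d)$ and $\beta(\ell_\infty^d)$ are of order $\log d$. We use four classical facts, all found in Hytönen et al. (2016, Chapters 3 and 4).

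* **(F1)** $\beta(X)=\beta(X^*)$. Moreover, $\beta(X)$ is unchanged if only dyadic (Paley–Walsh) martingales are allowed. For these, $\|D_t\|$ is $\mathcal F_{t-1}$-measurable.
* **(F2)** A UMD space is reflexive. It satisfies (UMD) with any exponent $r\in(1,\infty)$ in place of $2$, with a constant depending on $r$ and $X$.
* **(F3)** (Pisier, 1975) For a UMD space there is $q\in[2,\infty)$ such that $\mathbb E(\sum_t\|D_t\|^q)^{r/q}\le c_{r,X}\,\mathbb E\|\sum_tD_t\|^r$ for every $r\in(1,\infty)$.
* **(F4)** (Burkholder, 1966) If $|c_t|\le2$, then $S\xi=\sum_tc_t(\mathbb E[\xi\mid\mathcal F_t]-\mathbb E[\xi\mid\mathcal F_{t-1}])$ satisfies $\mathbb E|S\xi|^r\le c_r\mathbb E|\xi|^r$ for real $\xi$ and $r\in(1,\infty)$. It also satisfies $\mathbb P(|S\xi|>\lambda)\le c\,\mathbb E|\xi|/\lambda$.

### 2.3 Martingale Transforms: A Motivation for UMD

The strategy $x^t$ is paid against $g^{t-1}+g^t$, and the agent already knows $g^{t-1}$. To make this knowledge useless, the opponent must choose $g^t$ with conditional mean $-g^{t-1}$. Then $(-1)^tg^t$ is a martingale, and the cumulative payoff vector is essentially its transform by alternating signs. Finite regret therefore requires that such transforms be bounded.

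For the converse we use Burkholder's (1981, 1991) description of UMD spaces by biconcave functions. Foster et al. (2017, 2018) brought these functions into online learning. They showed that in simultaneous play UMD governs regret bounds in terms of empirical Rademacher complexity, which grow with the horizon. The corrected potentials of Tao and Zheng (2026) and Zhang (2026) use, on the simplex, the same concavity mechanism as our Lemma 1. To our knowledge, the connection between alternation and UMD is new.

A separate line of work studies self-play, where both agents run alternating mirror descent or projected gradient descent (Wibisono et al., 2022; Katona et al., 2024; Nan et al., 2026; Nan and Kroer, 2026). Our regret bounds assume nothing about the opponent's algorithm.

## 3 Bounded Regret with Fixed Step-Size in UMD Spaces

Call $H:X^*\times X^*\to\mathbb R$ an *energy* if it is symmetric, concave in each variable, and satisfies $H(0,b)\le H(0,0)=0$ for all $b$. Given a step-size $\eta>0$, consider the update
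$$x^0=0,\qquad x^{t+1}\in\eta\,\partial_2H(y^{t+1},y^t),\tag{AltH}$$
where $\partial_2$ is the superdifferential in the second variable. The energy $H(a,b)=\langle a,b\rangle$ gives gradient descent. We first show that the agent's utility always pays for her energy.

**Lemma 1.** *If the agent uses (AltH), then for all $T\ge-1$ and $h\in X^*$,*
$$W_T+\langle x^{T+1},h\rangle\ge\eta H(y^{T+1},y^{T+1}+h).$$

*Proof.* For $T=-1$ this says $H(0,h)\le0$. For $T\ge0$, induction and symmetry give
$$\begin{aligned}W_T+\langle x^{T+1},h\rangle&=W_{T-1}+\langle x^T,g^T\rangle+\langle x^{T+1},g^T+h\rangle\\&\ge\eta H(y^{T+1},y^T)+\langle x^{T+1},(y^{T+1}+h)-y^T\rangle.\end{aligned}$$
The supergradient inequality completes the proof. ∎

The next lemma is Burkholder's construction, written in the coordinates we need.

**Lemma 2.** *Let $\beta=\beta(X)<\infty$. There is an energy $H$ such that, with $m=\frac{a+b}2$ and $d=\frac{a-b}2$,*
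$$\|m\|^2-\beta^2\|d\|^2\le H(a,b)\le\beta^2\|m\|^2-\|d\|^2.\tag{1}$$
*It has a supergradient in $X$ at every point, in each variable.*

*Proof.* Define
$$H(a,b)=\sup\ \mathbb E\Big[\big\|m+\textstyle\sum_t\varepsilon_tD_t\big\|^2-\beta^2\big\|d+\sum_tD_t\big\|^2\Big],$$
where the supremum is over $X^*$-valued martingale difference sequences and signs. Taking $D=0$ gives the lower bound, and (F1) gives $H(0,0)=0$. Replacing $(D,\varepsilon)$ by $(-D,-\varepsilon)$ shows that $H$ is symmetric. Replacing $D$ by $-D$ shows that $H(-a,-b)=H(a,b)$.

Let $z$ be a mean-zero vector with two values. Use $z$ as a first difference, with sign $+1$. Follow it by any chosen sequence on the first outcome, and then by any chosen sequence on the second, each set to zero on the other outcome. This gives $H(a,b)\ge\mathbb EH(a+2z,b)$. Hence $H$ is concave in each variable, with the value $+\infty$ not yet excluded.

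Concavity and evenness give $H(a,0)\le H(0,0)=0$. Therefore $H(a,b)+H(a,-b)\le2H(a,0)\le0$. The lower bound applied to $H(a,-b)$ now gives the upper bound in (1).

Thus $H(a,\cdot)$ is concave and locally bounded, so it has supergradients in $X^{**}$. By (F2), $X^{**}=X$. ∎

The opponent of Section 2.3 supplies the matching lower bound.

**Lemma 3.** *Let $D_0,\dots,D_T$ be $X^*$-valued martingale differences, let $N=\sum_t(-1)^tD_t$, and let the opponent play $g^t=(-1)^tM_t$. Then $y^T+y^{T+1}=N$, and every learner satisfies $\mathbb E[W_{T-1}+\langle x^T,g^T\rangle]=0$.*

*Proof.* We have $g^{t-1}+g^t=(-1)^tD_t$, and summing gives the first claim. Also,
$$W_{T-1}+\langle x^T,g^T\rangle=\sum_{t=0}^T(-1)^t\langle x^t,D_t\rangle.$$
This has mean zero because $x^t$ is $\mathcal F_{t-1}$-measurable. ∎

**Theorem 4 (Finite regret and UMD).** *Fix $\eta>0$, $b>0$ and $x^0\in X$. There is a learner starting at $x^0$ such that, for every opponent, every $T\ge0$ and every $u\in X$,*
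$$R_T(u)\le\frac{\|u-x^0\|^2-b^{-2}\|u-x^{T+1}\|^2}{\eta}\tag{Finite Regret}$$
*if and only if $X$ is UMD and $b\ge\beta(X)$. In that case (AltH) with the energy of Lemma 2, translated by $x^0$, is such a learner.*

*Proof.* Translating $u$ and all strategies by the same vector leaves the regret unchanged, so assume $x^0=0$.

Suppose $\beta=\beta(X)\le b$. By Lemmas 1 and 2, for every $h\in X^*$,
$$\begin{aligned}W_T+\langle x^{T+1},h\rangle&\ge\eta\|y^{T+1}+h/2\|^2-\tfrac{\eta\beta^2}4\|h\|^2\\&\ge\langle u,2y^{T+1}+h\rangle-\tfrac1\eta\|u\|^2-\tfrac{\eta\beta^2}4\|h\|^2.\end{aligned}$$
That is,
$$R_T(u)\le\tfrac1\eta\|u\|^2-\langle u-x^{T+1},h\rangle+\tfrac{\eta\beta^2}4\|h\|^2.$$
Taking the infimum over $h$ gives (Finite Regret) with $\beta$ in place of $b$, which is at least as strong.

Conversely, suppose that a learner satisfies (Finite Regret). Use the opponent of Lemma 3, with $T\ge1$. The guarantee at time $T-1$ and Young's inequality give
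$$R_{T-1}(u)+\langle u-x^T,g^T\rangle\le\tfrac1\eta\|u\|^2+\tfrac{\eta b^2}4\|M_T\|^2.$$
The left side equals $\langle u,N\rangle-W_{T-1}-\langle x^T,g^T\rangle$. On each outcome, use $\sup_u(\langle u,N\rangle-\|u\|^2/\eta)=\eta\|N\|^2/4$, and then take expectations. By Lemma 3,
$$\mathbb E\|N\|^2\le b^2\,\mathbb E\|M_T\|^2.$$
Hence $\beta(X)=\beta(X^*)\le b$. ∎

When $\beta=1$, the two bounds in (1) agree. Then $H$ is odd and concave in each variable, hence bilinear, and $H(a,a)=\|a\|^2$. So the constant $b=1$ of (AltGD) is possible only in Hilbert space.

In $\ell_p$, Burkholder's explicit function (Burkholder, 1991) gives an algorithm that runs in linear time.

**Corollary 5.** *Let $X=\ell_p^d$ with $1<p<\infty$, let $r=p/(p-1)$, and let $c=\min\{1,r-1\}$. Start at $x^0=0$. For each coordinate $i$, with $a=y_i^{t+1}$ and $b=y_i^t$, play*
$$x_i^{t+1}=\eta\cdot\begin{cases}\operatorname{sgn}(a)|a|^{r-1}&\text{if }|a|\ge|b|,\\ |b|^{r-2}\big((r-1)a-|r-2|\,b\big)&\text{if }|a|<|b|.\end{cases}$$
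*Then $R_T(u)\le\frac2p(c\eta)^{1-p}\|u\|_p^p$ for every opponent, every $T$ and every $u$.*

*Proof.* Let $h(a,b)=\frac1r\mu^{r-2}(rab-|r-2|\mu^2)$, where $\mu=\max\{|a|,|b|\}$ and $h(0,0)=0$. This function is continuous, symmetric and even, and $h(0,b)\le0$. Away from $|b|=|a|$, the displayed cases are its derivative in $b$.

To check concavity in $b$, take $a\ge0$. For $|b|<a$ the derivative is the constant $a^{r-1}$. For $|b|>a$ the second derivative is
$$(r-1)|b|^{r-3}\big((r-2)a\operatorname{sgn}(b)-|r-2||b|\big)\le0.$$
Just to the right of $a$, the derivative is $(r-1-|r-2|)a^{r-1}\le a^{r-1}$. Just to the left of $-a$, it is $(r-1+|r-2|)a^{r-1}\ge a^{r-1}$. So $h$ is concave in $b$.

The update is therefore (AltH) for the energy $\sum_ih(a_i,b_i)$. Lemma 1 gives $W_T\ge\frac{2c\eta}r\|y^{T+1}\|_r^r$, and Young's inequality finishes the proof. ∎

For $p\le2$ the rule is easy to describe. A coordinate whose cumulative payoff grew in magnitude follows the usual $p$-norm mirror map. A coordinate whose cumulative payoff shrank follows the tangent to that map at the previous point.

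## 4 Bounded Regret with Bounded Strategies

Throughout this section the payoff vectors satisfy $\|g^t\|\le1$. All of our upper bounds come from one rule, which reflects the agent's strategy through a posterior mean.

### 4.1 Reflecting a Martingale

Let $K\subset X$ be closed, bounded and convex, and let $U\subset K$ be a set of comparators. A *prior* of horizon $T$ is a $U$-valued random variable $u$ together with a filtration $\mathcal F_{-1}\subset\dots\subset\mathcal F_T$, where $\mathcal F_{-1}$ is trivial. Put $u_t=\mathbb E[u\mid\mathcal F_t]\in K$ and $\Delta_t=u_t-u_{t-1}$. Define
$$x^0=u_{-1},\qquad x^{t+1}=\begin{cases}2u_t-x^t&\text{if this point is in }K,\\u_t&\text{otherwise (a reset).}\end{cases}\tag{Reflect}$$
Let $e_t=u_t-x^t$, so that the reflected point is $u_t+e_t$. The *cost* of the prior is the sum of $\|e_t\|$ over all reset times.

Let $\sigma_0=-1$, and let $\sigma_k$ be the time of the $k$th reset, or $T$ if there is none. These are stopping times, and they divide play into *blocks*. Within a block that starts at $\sigma$ we have $e_{\sigma+1}=\Delta_{\sigma+1}$ and $e_{t+1}=\Delta_{t+1}-e_t$. Therefore
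$$e_t=\sum_{\sigma<s\le t}(-1)^{t-s}\Delta_s,\qquad u_t+e_t=u_\sigma+2\sum_{\substack{\sigma<s\le t\\ s\equiv t\ (\mathrm{mod}\ 2)}}\Delta_s.\tag{2}$$

The passage from priors to worst-case opponents is a standard minimax argument, as in Abernethy et al. (2009) and Bubeck et al. (2015).

**Lemma 6.** *Let $X$ be reflexive, $\psi:U\to\mathbb R$, and $n\le\infty$. Suppose that every prior of horizon at most $n$ has expected cost at most $\mathbb E\psi(u)$. Then there is a learner playing in $K$ with $R_T(u)\le\psi(u)$ for every opponent, every $u\in U$ and every finite $T\le n$.*

*Proof.* The learners playing in $K$ form a product of copies of $K$, one for each history. This set is convex, and it is compact in the product of the weak topologies. Each triple $(T,g,u)$ imposes the constraint $R_T(u)-\psi(u)\le0$, whose left side is continuous and affine in the learner. By compactness it suffices to satisfy finitely many constraints. Appending zero payoff vectors does not change the regret, so we may assume that they share one horizon $T$.

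Suppose that no learner satisfies them all. The vectors of their left sides then form a compact convex set disjoint from the nonpositive orthant. Separation gives a distribution on the triples under which every learner has $\mathbb ER_T(u)>\mathbb E\psi(u)$.

Let $\mathcal F_t$ be generated by $g^0,\dots,g^t$. Then (Reflect) defines a learner, extended arbitrarily to histories of probability zero. It satisfies
$$\mathbb ER_T(u)=\mathbb E\sum_{t=0}^T\langle2u_t-x^t-x^{t+1},g^t\rangle.$$
The vector $2u_t-x^t-x^{t+1}$ equals $e_t$ at a reset and vanishes otherwise. So $\mathbb ER_T(u)$ is at most the expected cost, which is a contradiction. ∎

### 4.2 Optimal Regret in Every Norm

Define
$$B_T(X)=\sup\Big\{\mathbb E\Big\|\sum_{t=0}^T(-1)^tD_t\Big\|\ :\ \|M_t\|\le1\text{ for all }t\Big\}\ge1$$
and $B_\infty=\sup_TB_T$. The following lemma is a classical good-$\lambda$ extrapolation in the style of Burkholder. We include the proof.

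**Lemma 7.** $B_\infty(X)\le\beta(X)\le400B_\infty(X)$.

*Proof.* The first inequality is immediate. For the second, let $B=B_\infty<\infty$. By inserting zero differences, $B$ bounds transforms by arbitrary signs. By (F1), take $M$ dyadic. Let $N_t=\sum_{s\le t}\varepsilon_sD_s$, and let $M^*$ and $N^*$ be the maxima of $\|M_t\|$ and $\|N_t\|$.

Fix $\lambda>0$ and $\alpha=1/(64B)$. Let $\mu$ and $\nu$ be the first times that $\|N_t\|$ exceeds $\lambda$ and $2\lambda$. Let $\sigma$ be the first $t\ge-1$ with $\|M_t\|>\alpha\lambda$ or $\|D_{t+1}\|>2\alpha\lambda$. This is a stopping time because $M$ is dyadic.

The differences $D_t\mathbf 1\{\mu<t\le\nu\wedge\sigma\}$ have partial sums of norm at most $4\alpha\lambda$. Let $Z$ be their transform by the signs $\varepsilon_t$. Conditioning on $\mathcal F_\mu$ gives
$$\mathbb E\|Z\|\le4\alpha\lambda B\,\mathbb P(N^*>\lambda).$$
If $N^*>2\lambda$ and $M^*\le\alpha\lambda$, then $\sigma=\infty$ and $\|N_\mu\|\le3\lambda/2$, so $\|Z\|\ge\lambda/2$. By Markov's inequality,
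$$\mathbb P(N^*>2\lambda)\le\tfrac18\mathbb P(N^*>\lambda)+\mathbb P(M^*>\alpha\lambda).$$
Integrate against $2\lambda\,d\lambda$ and apply Doob's inequality. This gives $\frac18\mathbb E(N^*)^2\le4\alpha^{-2}\mathbb E\|M_T\|^2$, so $\beta\le64\sqrt{32}\,B\le400B$. ∎

Let $\Lambda_T(X)$ be the infimum of all $L$ such that some learner guarantees both $\|x^t\|\le L$ and $R_s(u)\le L$, for all $\|u\|\le1$ and all finite $s\le T$.

**Theorem 8 (Minimax regret).** *For every reflexive $X$, in particular for every norm on $\mathbb R^d$, and for every $T\le\infty$,*
$$\tfrac16B_T(X)\le\Lambda_T(X)\le5B_T(X).$$
*In particular, $\Lambda_\infty(X)$ and $\beta(X)$ agree up to absolute constants. The lower bound holds in every Banach space.*

*Proof.* For the upper bound, let $B=B_T<\infty$. Let $U$ be the unit ball and $K$ the ball of radius $1+4B$. Condition on the past at the start $\sigma$ of a block that ends at $\tau$. The stopped martingale $u_{t\wedge\tau}-u_\sigma$ has norm at most $2$, so (2) gives $\mathbb E\|e_\tau\|\le2B$.

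A reset requires $\|e_\tau\|>4B$, so it has conditional probability at most $1/2$. The expected cost is therefore at most $2B(1+\frac12+\frac14+\cdots)=4B$. Lemma 6 gives $\Lambda_T\le1+4B\le5B$.

For the lower bound we may take $T$ finite. Let a learner achieve $L$. A single payoff vector $\pm g$ of norm one, with a random sign, forces expected regret at least $2-L$. So $L\ge1$.

Now use the opponent of Lemma 3 with $\|M_t\|\le1$. Then $\mathbb EW_T\le L$ and $2y^{T+1}=N+g^T$. Since $\sup_{\|u\|\le1}R_T(u)=2\|y^{T+1}\|-W_T$, we obtain $\mathbb E\|N\|\le2L+1\le3L$. Thus $B_T(X^*)\le3L$.

It remains to pass to $X$. Take $X$-valued differences $D_t$ with $\|M_t\|\le1$. Let $\varphi$ be a random unit functional that norms $\sum_t(-1)^tD_t$, and let $\varphi_t=\mathbb E[\varphi\mid\mathcal F_t]$. Orthogonality of martingale differences gives
$$\mathbb E\Big\|\sum_t(-1)^tD_t\Big\|=\mathbb E\Big\langle M_T,\sum_t(-1)^t(\varphi_t-\varphi_{t-1})\Big\rangle\le2B_T(X^*).$$
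Hence $B_T(X)\le6L$. ∎

For $X=\ell_1^d$ this gives $\Lambda_\infty=\Theta(\log d)$, the order found on the simplex by Tao and Zheng (2026) and Zhang (2026).

### 4.3 Arbitrary Convex Bodies

We now require the agent to stay in her own strategy set.

**Theorem 9 (Constrained regret).** *Let $K\subset X$ be closed, bounded and convex, with nonempty interior. The following are equivalent.*

1. *$X$ is UMD.*
2. *Some learner playing in $K$ has, for each $u\in\operatorname{int}K$, regret $R_T(u)$ bounded above uniformly over $T$ and over opponents.*

*When they hold, one can achieve $R_T(u)\le C_{X,K}+4\,\delta(u)^{-q}$, where $\delta(u)=\operatorname{dist}(u,X\setminus K)$ and $q$ is as in (F3).*

*Proof.* Assume (2). The sets
$$\{u\in\operatorname{int}K:R_T(u)\le n\text{ for all }T\text{ and all opponents}\},\qquad n\in\mathbb N,$$
are relatively closed and cover $\operatorname{int}K$. By Baire's theorem, one of them contains a ball. Translating and rescaling the learner gives $\Lambda_\infty(X)<\infty$. By Theorem 8 and Lemma 7, $X$ is UMD.

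Assume (1), and take a prior with $U=\operatorname{int}K$. Put
$$v_t=\sum_{s\le t}(-1)^s\Delta_s,\qquad S^q=\sum_k\|v_{\sigma_k}-v_{\sigma_{k-1}}\|^q,\qquad\lambda=\max_t\frac1{\delta(u_t)}.$$
A reset at $t=\sigma_k$ requires $\|e_t\|\ge\delta(u_t)\ge1/\lambda$. By equation (2), $\|e_t\|=\|v_{\sigma_k}-v_{\sigma_{k-1}}\|$. So the cost is at most
$$\lambda^{q-1}S^q\le\lambda^q+S^{q^2}.$$

The vectors $v_{\sigma_k}-v_{\sigma_{k-1}}$ are martingale differences. By (F3) and (F2),
$$\mathbb ES^{q^2}\le c\,\mathbb E\|v_T\|^{q^2}\le c'(\operatorname{diam}K)^{q^2}.$$
The function $\delta$ is concave on $K$, so $1/\delta$ is convex on its interior. Hence $1/\delta(u_t)\le\mathbb E[1/\delta(u)\mid\mathcal F_t]$, and Doob's inequality gives $\mathbb E\lambda^q\le4\,\mathbb E\delta(u)^{-q}$. Lemma 6 completes the proof. ∎

**Remark 10.** *(a) Strong convexity is neither necessary nor sufficient.* For $p>2$, the space $\ell_p$ is UMD but has no equivalent norm whose square is strongly convex. In the other direction, Qiu (2012) showed that the infinitely iterated space $L_p(L_q(L_p(\cdots)))$ is not UMD when $p\neq q$. For $1<p<q\le2$ this lattice is $p$-convex and $2$-concave, so its squared norm is strongly convex (Lindenstrauss and Tzafriri, 1979, Theorem 1.f.1). On its unit ball, mirror descent has regret $O(\sqrt T)$, yet no learner has finite alternating regret.

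*(b) The bound cannot be uniform over $K$, even in Hilbert space.* Let $Q=\{x\in\ell_2:|x_k|\le1/k\text{ for all }k\}$ and
$$K=\{(s,x)\in\mathbb R\times\ell_2:-1\le s\le1-\operatorname{dist}(x,Q)\}.$$
For $k=1,\dots,n$, the opponent plays $(1,\varepsilon_k\mathbf e_k)$ and then $(1,0)$, with independent random signs. (Divide by $\sqrt2$ to normalize.) A strategy facing $(2,\varepsilon_k\mathbf e_k)$ earns at most $2$ in expectation if $\varepsilon_k$ is unknown, and at most $2+1/k$ otherwise. The first and last strategies each earn at most $1$ in expectation. The total is at most $4n+\sum_k1/k$, while the comparator $(1,(\varepsilon_k/k)_k)$ earns $4n+2\sum_k1/k$. The regret is therefore $\Omega(\log n)$.

### 4.4 The Unit Ball of $L_p$

With simultaneous play, regret on the unit ball of $\ell_p$ is $\Omega(T^{1-1/\max\{p,2\}})$, which is nearly linear for large $p$. Alternation removes the dependence on $T$ entirely, including against boundary points.

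**Theorem 11 (Constant regret on $L_p$ balls).** *For every $1<p<\infty$ there is $C_p<\infty$ with the following property. For every measure $\mu$, some learner playing in the unit ball of $L_p(\mu)$ has $R_T(u)\le C_p$ for every opponent, every $T$ and every $\|u\|_p\le1$.*

*Proof.* Let $U=K$ be the unit ball. Put $\rho(x)=1-\|x\|_p^p$, $q=\max\{p,2\}$ and $\gamma=1/q$. The constants in $\lesssim$ and $\asymp$ depend only on $p$.

Condition on the past at the start $\sigma<T$ of a block. Let $\tau$ be its end, $z=u_\sigma$, and $E$ the event that it ends in a reset. We claim that
$$\mathbb E\big[\|e_\tau\|\mathbf 1_E\big]\lesssim\rho(z)^\gamma-\mathbb E\rho(u_\tau)^\gamma.\tag{3}$$
Summed over blocks, the right side telescopes to at most $1$. So the theorem follows from (3) and Lemma 6.

If $\rho(z)=0$, strict convexity forces $u_t=z$ for all $t\ge\sigma$, and there is no reset. Assume from now on that $\rho:=\rho(z)>0$.

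*Step 1: the Bregman divergence.* Write
$$\|z+h\|_p^p=\|z\|_p^p+\ell(h)+G(h),$$
where $\ell$ is the derivative at $z$. For real $a$ and $h$,
$$|a+h|^p-|a|^p-p\operatorname{sgn}(a)|a|^{p-1}h\asymp h^2(|a|+|h|)^{p-2}.$$
Indeed, the case $a=0$ is trivial, and homogeneity reduces the rest to $a=1$. There both sides are positive for $h\ne0$ and comparable as $h\to0$ and as $|h|\to\infty$. Thus $G(h)\asymp\int n_z(h)\,d\mu$, where
$$n_a(h)=\begin{cases}|a|^{p-2}h^2+|h|^p&\text{if }p\ge2,\\\min\{|a|^{p-2}h^2,|h|^p\}&\text{if }p<2,\end{cases}$$
with $n_0(h)=|h|^p$ for $p<2$.

Let $w=u_\tau-z$. Then
$$\|w\|_p^q\lesssim G(w).\tag{4}$$
This is immediate for $p\ge2$. For $p<2$, Hölder's inequality gives $\|w\|_p^2\lesssim G(w)\,\big\||z|+|w|\big\|_p^{2-p}$, and the last norm is at most $3$.

Finally, put $\omega(s)=\min\{s^2,|s|\}$ and
$$\kappa=\mathbb E\big[G(w)/\rho+\omega(\ell(w)/\rho)\big].$$

*Step 2: resets are unlikely.* For $j\in\{0,1\}$, define
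$$S_j\xi=2\sum_{s>\sigma,\ s\equiv j\ (\mathrm{mod}\ 2)}\big(\mathbb E[\xi\mid\mathcal F_s]-\mathbb E[\xi\mid\mathcal F_{s-1}]\big).$$
By (2), the reflected point at time $\tau$ is $z+S_jw$ for the $j$ with $j\equiv\tau$. On $E$ this point lies outside the ball. So for some $j$, either $\ell(S_jw)>\rho/2$ or $G(S_jw)>\rho/2$.

For real $\xi$, write $\xi=\xi'+\xi''$ with $\xi'=\xi\mathbf 1\{|\xi|\le1\}$. Apply the $L^2$ bound of (F4) to $\xi'$ and the weak bound to $\xi''$. This gives $\mathbb P(|S_j\xi|>1/2)\lesssim\mathbb E\omega(\xi)$. Taking $\xi=\ell(w)/\rho$ shows that $\mathbb P(\ell(S_jw)>\rho/2)\lesssim\kappa$.

Next, $\mathbb En_a(S_j\xi)\lesssim\mathbb En_a(\xi)$ for every real $a$. For $p\ge2$ this is (F4) with exponents $2$ and $p$. For $p<2$, split instead with $\xi'=\xi\mathbf 1\{|\xi|\le|a|\}$ and use
$$n_a(h'+h'')\le4\big(|a|^{p-2}h'^2+|h''|^p\big),$$
omitting the first term when $a=0$. Then (F4) bounds the expectation by a constant times $|a|^{p-2}\mathbb E\xi'^2+\mathbb E|\xi''|^p=\mathbb En_a(\xi)$.

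Integrating over $\mu$ gives $\mathbb EG(S_jw)\lesssim\mathbb EG(w)\le\rho\kappa$. By Markov's inequality, we conclude that $\mathbb P(E)\lesssim\kappa$.

*Step 3: resets are small.* By (2), (F2) and (4), we have $\mathbb E\|e_\tau\|^q\lesssim\mathbb E\|w\|^q\lesssim\rho\kappa$. The constant is independent of $\mu$, since finitely many functions in $L_p(\mu)$ embed isometrically in $L_p[0,1]$. By Hölder's inequality,
$$\mathbb E\big[\|e_\tau\|\mathbf 1_E\big]\lesssim(\rho\kappa)^{1/q}\kappa^{1-1/q}=\rho^\gamma\kappa.\tag{5}$$

*Step 4: the potential pays for the reset.* Put $Z=(\ell(w)+G(w))/\rho$. Then $\rho(u_\tau)=\rho(1-Z)$ and $Z\le1$.

On $(-\infty,1]$, the function $1-\gamma s-(1-s)^\gamma$ is positive away from $0$, has a positive second derivative at $0$, and grows linearly at $-\infty$. It is therefore at least $c\,\omega(s)$ for some $c=c(p)>0$. Since $\mathbb E\ell(w)=0$,
$$\rho^\gamma-\mathbb E\rho(u_\tau)^\gamma\ge\rho^\gamma\big(\gamma\,\mathbb EG(w)/\rho+c\,\mathbb E\omega(Z)\big).$$
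Also $\omega(\ell(w)/\rho)\le4\omega(Z)+4G(w)/\rho$, so the right side is $\gtrsim\rho^\gamma\kappa$. Together with (5), this proves (3). ∎

Consider a two-agent general-sum bilinear game on the unit balls of $L_{p_1}$ and $L_{p_2}$, with $1<p_i<\infty$ and payoffs in $[-1,1]$. By the reduction of Hait et al. (2025), Theorem 11 gives uncoupled dynamics whose empirical play is an $O(1/T)$-approximate coarse correlated equilibrium. The constant depends only on $p_1$ and $p_2$.

## 5 Bounded Orbits in Zero-Sum Games

Let $X_1$ and $X_2$ be UMD spaces with constants $\beta_1$ and $\beta_2$, and let $A:X_2\to X_1^*$ be a bounded operator. Up to an additive constant, a continuous bi-affine zero-sum game with an equilibrium $(x_1^*,x_2^*)$ has the form
$$\max_{x_1\in X_1}\min_{x_2\in X_2}\ \langle x_1-x_1^*,A(x_2-x_2^*)\rangle.$$
The agents do not know the equilibrium. Write $\xi_i^t=x_i^t-x_i^*$. Under alternating play they observe $g_1^t=A\xi_2^t$ and $g_2^t=-A^*\xi_1^{t+1}$.

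**Theorem 12 (Bounded orbits).** *Suppose that both agents use the learner of Theorem 4, with step-sizes satisfying*
$$\theta:=\tfrac12\beta_1\beta_2\|A\|\sqrt{\eta_1\eta_2}<1.$$
*Then, for all $t\ge1$,*
$$(1-\theta)\sum_{i=1}^2\frac{\|\xi_i^t\|^2}{\beta_i^2\eta_i}\le\sum_{i=1}^2\frac{\|\xi_i^0\|^2}{\eta_i}+\langle\xi_1^0,A\xi_2^0\rangle.$$
*Moreover, each agent's payoff vector against the opponent's time-average strategy has norm $O(1/t)$.*

*Proof.* The two regrets against the equilibrium telescope:
$$R_{1,t-1}(x_1^*)+R_{2,t-1}(x_2^*)=\langle\xi_1^t,A\xi_2^t\rangle-\langle\xi_1^0,A\xi_2^0\rangle.\tag{6}$$
Bound the left side by (Finite Regret), and use
$$|\langle\xi_1^t,A\xi_2^t\rangle|\le\theta\sum_i\frac{\|\xi_i^t\|^2}{\beta_i^2\eta_i}.$$
Rearranging gives the first claim.

The right side of (6) is now bounded, and each term on the left is bounded above. So each is also bounded below. For $\|v\|\le1$,
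$$2\langle v,y_i^t\rangle=R_{i,t-1}(x_i^*+v)-R_{i,t-1}(x_i^*)$$
is then bounded above, uniformly in $v$ and $t$. Hence $\|y_i^t\|/t=O(1/t)$. ∎

For $\beta_1=\beta_2=1$ this is the bound of Bailey et al., with their step-size threshold $2/\|A\|$.

## 6 Conclusion

Alternating play has its own geometry. Simultaneous regret measures how far a martingale can travel. Alternating regret measures how far a bounded martingale can travel once the signs of its increments are flipped. As a result, finite regret is possible exactly in UMD spaces, and alternating gradient descent is the Hilbert space case of an algorithm built on Burkholder's function.

Three questions remain open here. We do not know whether every UMD space has an equivalent norm whose closed ball admits uniformly finite regret, as the ball of $L_p$ does. We do not have an efficient learner for Theorem 11. Finally, (AltH) conserves energy only as an inequality outside Hilbert space, so we make no claim of Poincaré recurrence. It would be interesting to know when its bounded orbits cycle and when they converge.
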